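\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}
\def\a{\mathrm{A}}
\def\d{\mathrm{D}}
\def\e{\mathrm{E}}
\def\add{\operatorname{add}}
\def\ext{\operatorname{ext}}
\def\cm{\operatorname{CM}}
\def\lcm{\operatorname{\underline{CM}}}
\def\cok{\operatorname{Cok}}
\def\ds{\operatorname{D^{sg}}}
\def\dso{\operatorname{D^{sg}_0}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\rk{\operatorname{rk}}
\def\C{\mathcal{C}}
\def\E{\mathfrak{E}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\syz{\Omega}
\def\tr{\mathsf{T}}
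\def\ge{\geqslant}
\def\le{\leqslant}
\begin{document}
\title[Extension-closed subcategories and branches of plane curves]{Extension-closed subcategories over hypersurfaces\\ via branches of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a complete local hypersurface of finite or countable CM-representation type over an uncountable algebraically closed field of characteristic zero.
Iima and Takahashi determined the extension-closed subcategories of $\dso(R)$, and those of $\cm_0(R)$ when $\dim R\le2$, by treating the singularities type by type.
We give a short proof of their theorem.
The one-dimensional cases follow from a single statement, valid for every plane curve singularity over any field, which describes the extension-closed subcategories of $\cm_0(R)$ by chains of sets of branches.
Its proof needs neither lists of indecomposable modules nor Auslander--Reiten quivers.
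\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a local hypersurface.
Write $\cm(R)$ for its category of maximal Cohen--Macaulay modules and $\ds(R)$ for its singularity category.
Takahashi \cite{T} showed that the specialization-closed subsets of the singular locus of $R$ parametrize both the resolving subcategories inside $\cm(R)$ and the thick subcategories of $\ds(R)$.

We call a subcategory of an exact or triangulated category {\em extension-closed} if it is closed under direct summands and contains the middle term of every short exact sequence or exact triangle whose two outer terms it contains.
Let $\cm_0(R)\subseteq\cm(R)$ consist of the modules that are free at all nonmaximal primes, and let $\dso(R)\subseteq\ds(R)$ consist of the objects that vanish at all nonmaximal primes.
These categories have no nontrivial resolving or thick subcategories, but they can have nontrivial extension-closed ones.
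Iima and Takahashi \cite[Theorem 1.1]{IT} found all of them when $R$ has {\em finite or countable CM-representation type}, that is, when $\cm(R)$ has at most countably many indecomposable objects up to isomorphism.
The purpose of this paper is to give a simpler proof of their result.
As in the abstract and the proof in \cite{IT}, the ring is complete.

\begin{thm}[Iima--Takahashi]\label{main}
Let $R$ be a singular complete local hypersurface of finite or countable CM-representation type whose residue field $k$ is uncountable, algebraically closed and of characteristic $0$.
\begin{enumerate}[\rm(1)]
\item
Ordered by inclusion, the extension-closed subcategories of $\dso(R)$ have one of these four Hasse diagrams.
$$
\xymatrix@R-1pc@C-1.5pc{
\bullet\ar@{-}[d]\\
\bullet
}\qquad\qquad
\xymatrix@R-1pc@C-1.5pc{
\bullet\ar@{-}[d]\ar@{-}[rd]\\
\bullet\ar@{-}[rd]&\bullet\ar@{-}[d]\\
&\bullet
}\qquad\qquad
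\xymatrix@R-1pc@C-1.5pc{
\bullet\ar@{-}[d]\ar@{-}[rd]\\
\bullet\ar@{-}[d]&\bullet\ar@{-}[d]\\
\bullet\ar@{-}[rd]&\bullet\ar@{-}[d]\\
&\bullet
}\qquad\qquad
\xymatrix@R-1pc@C-1.5pc{
&&\bullet\ar@{-}[lld]\ar@{-}[ld]\ar@{-}[d]\ar@{-}[rd]\ar@{-}[rrd]\ar@{-}[rrrd]\\
\bullet\ar@{-}[d]\ar@{-}[rd]&\bullet\ar@{-}[ld]\ar@{-}[rd]&\bullet\ar@{-}[ld]\ar@{-}[rd]&\bullet\ar@{-}[d]\ar@{-}[rd]&\bullet\ar@{-}[lld]\ar@{-}[rd]&\bullet\ar@{-}[ld]\ar@{-}[d]\\
\bullet\ar@{-}[d]\ar@{-}[rd]&\bullet\ar@{-}[ld]\ar@{-}[rd]&\bullet\ar@{-}[ld]\ar@{-}[rd]&\bullet\ar@{-}[ld]\ar@{-}[rd]&\bullet\ar@{-}[d]\ar@{-}[rd]&\bullet\ar@{-}[lld]\ar@{-}[d]\\
\bullet\ar@{-}[rrd]&\bullet\ar@{-}[rd]&\bullet\ar@{-}[d]&\bullet\ar@{-}[ld]&\bullet\ar@{-}[lld]&\bullet\ar@{-}[llld]\\
&&\bullet
}
$$
\item
When $\dim R\le2$, the extension-closed subcategories of $\cm_0(R)$ have one of these five Hasse diagrams.
$$
\xymatrix@R-1pc@C-1.7pc{
\bullet\ar@{-}[d]\\
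\bullet\ar@{-}[d]\\
\bullet
}\qquad\quad
\xymatrix@R-1pc@C-1.7pc{
\bullet\ar@{-}[d]\ar@{-}[rd]\\
\bullet\ar@{-}[rd]&\bullet\ar@{-}[d]\\
&\bullet\ar@{-}[d]\\
&\bullet
}\qquad\quad
\xymatrix@R-1pc@C-1.7pc{
\bullet\ar@{-}[d]\ar@{-}[rd]\\
\bullet\ar@{-}[d]\ar@{-}[rd]&\bullet\ar@{-}[d]\ar@{-}[rd]\\
\bullet\ar@{-}[rd]&\bullet\ar@{-}[d]&\bullet\ar@{-}[ld]\\
&\bullet
}\qquad\quad
\xymatrix@R-1pc@C-1.7pc{
\bullet\ar@{-}[d]\ar@{-}[rd]\\
\bullet\ar@{-}[d]&\bullet\ar@{-}[d]\ar@{-}[rd]\\
\bullet\ar@{-}[d]\ar@{-}[rd]&\bullet\ar@{-}[d]\ar@{-}[rd]&\bullet\ar@{-}[d]\\
\bullet\ar@{-}[rd]&\bullet\ar@{-}[d]&\bullet\ar@{-}[ld]\\
&\bullet
}\qquad\quad
\xymatrix@R-1pc@C-1.7pc{
&&&&\bullet\ar@{-}[lld]\ar@{-}[ld]\ar@{-}[d]\ar@{-}[rd]\ar@{-}[rrd]\ar@{-}[rrrd]\\
&&\bullet\ar@{-}[ld]\ar@{-}[d]&\bullet\ar@{-}[lld]\ar@{-}[d]\ar@{-}[rrd]&\bullet\ar@{-}[lld]\ar@{-}[d]\ar@{-}[rrd]&\bullet\ar@{-}[rd]\ar@{-}[rrd]&\bullet\ar@{-}[ld]\ar@{-}[rrd]&\bullet\ar@{-}[d]\ar@{-}[rd]\ar@{-}[rrd]\\
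&\bullet\ar@{-}[ld]\ar@{-}[d]\ar@{-}[rrd]&\bullet\ar@{-}[lld]\ar@{-}[d]\ar@{-}[rrd]&\bullet\ar@{-}[d]\ar@{-}[rrd]&\bullet\ar@{-}[d]\ar@{-}[rrd]&\bullet\ar@{-}[lllld]\ar@{-}[d]\ar@{-}[rrd]&\bullet\ar@{-}[lllld]\ar@{-}[d]\ar@{-}[rrd]&\bullet\ar@{-}[rd]\ar@{-}[rrd]\ar@{-}[rrrd]&\bullet\ar@{-}[ld]\ar@{-}[rd]\ar@{-}[rrrd]&\bullet\ar@{-}[rd]\ar@{-}[rrd]\\
\bullet\ar@{-}[rrd]\ar@{-}[rrrrrd]&\bullet\ar@{-}[rrd]\ar@{-}[rrrrd]&\bullet\ar@{-}[rrd]\ar@{-}[rrrd]&\bullet\ar@{-}[ld]\ar@{-}[d]&\bullet\ar@{-}[lld]\ar@{-}[d]&\bullet\ar@{-}[lld]\ar@{-}[rd]&\bullet\ar@{-}[lld]\ar@{-}[rd]&\bullet\ar@{-}[lld]\ar@{-}[ld]&\bullet\ar@{-}[llld]\ar@{-}[ld]&\bullet\ar@{-}[lllld]\ar@{-}[ld]&\bullet\ar@{-}[llld]\ar@{-}[lld]&\bullet\ar@{-}[llllld]\ar@{-}[llld]\\
&&\bullet\ar@{-}[rrrd]&\bullet\ar@{-}[rrd]&\bullet\ar@{-}[rd]&\bullet\ar@{-}[d]&\bullet\ar@{-}[ld]&\bullet\ar@{-}[lld]&\bullet\ar@{-}[llld]\\
&&&&&\bullet
}
$$
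\end{enumerate}
\end{thm}

\noindent
Most of the proof in \cite{IT} consists of pasting Auslander--Reiten sequences, separately for each type of curve, and of a long matrix reduction for the $\a_\infty$ surface.
We replace the latter by the computation of one Ext module.
We replace the former by Theorem \ref{curve}, which holds for all plane curve singularities and also answers \cite[Question 4.4]{IT} in dimension one.
The idea is to extend a module by itself infinitely often until no self-extension remains.
Endomorphisms of the resulting module lift from its reduction modulo a parameter, and that reduction is a direct sum of cyclic modules.
This shows that either the original module generates everything, or its summands separate along a factorization of the equation of the curve.

From \cite{IT} we keep the use of ranks at minimal primes, the use of Auslander--Reiten sequences in even dimension, and the reduction by Kn\"orrer periodicity, but we use none of its lemmas.
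Chains of branches already appear in the classification of rigid modules by Burban, Iyama, Keller and Reiten \cite{BIKR} and by Iyama and Wemyss \cite{IW}.
Our Lemmas \ref{split} and \ref{orth}, and the operation $L\mapsto L^+$ below, are elementary counterparts of the product decomposition of a Calabi--Yau reduction in \cite{IW}.
Related classifications of torsion pairs in $2$-Calabi--Yau categories are due to Zhou and Zhu \cite{ZZ} and to Chang and Zhu \cite{CZ}.
The infinite iterated extension is the construction of Eklof and Trlifaj \cite{ET}.

The paper is arranged as follows.
Section 2 fixes notation and states the known results we need.
Section 3 treats dimension one, and Section 4 treats dimensions zero and two.
Theorem \ref{main} is deduced in Section 5.

\section{Basic notions and preliminary lemmas}

We start with the notation used throughout.

\begin{conv}
Let $R=S/(f)$, where $S$ is a formal power series ring over a field $k$ and $f$ is a nonzero nonunit.
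Modules are finitely generated, except in the proof of Proposition \ref{key}.
Thus the Krull--Schmidt theorem holds, and indecomposable modules have local endomorphism rings.
We write $\mu(M)$ for the minimal number of generators of $M$, and $\syz M$ for its first syzygy in a minimal free resolution.
Subcategories are nonempty, full and closed under isomorphisms.
The symbol $\add$ denotes closure under finite direct sums and summands, and $\ext$ denotes closure under extensions and summands.
Let $\E_0(R)$ be the poset of extension-closed subcategories of $\cm_0(R)$, and let $\lcm(R)$ be the stable category of $\cm(R)$.
\end{conv}

\begin{dfn}
A {\em matrix of} $M\in\cm(R)$ is a square matrix $\varphi$ that fits into an exact sequence $0\to S^n\xrightarrow{\varphi}S^n\to M\to0$.
It is {\em minimal} if $n=\mu(M)$.
For $h\in S$, we write $h\mid\varphi$ if $h$ divides every entry of $\varphi$.
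\end{dfn}

\begin{rem}\label{std}
The following facts are standard; see \cite{E} and \cite[Chapter 7]{Y}.
\begin{enumerate}[(1)]
\item
Every $M\in\cm(R)$ has a minimal matrix, and every matrix of $M$ is equivalent to the direct sum of that one and an identity matrix.
Given matrices of $L$ and $M$, every extension of $M$ by $L$ has a block triangular matrix with these two as diagonal blocks.
\item
If $\varphi$ is a matrix of $M$, then $\psi=f\varphi^{-1}$ has entries in $S$, and $\cdots\xrightarrow{\varphi}R^n\xrightarrow{\psi}R^n\xrightarrow{\varphi}R^n$ is a free resolution of $M$.
The module $\syz M$ has no nonzero free summand, and $\syz^2M\cong M$ in $\lcm(R)$.
\item
A module $M\in\cm(R)$ lies in $\cm_0(R)$ if and only if its endomorphism ring in $\lcm(R)$ has finite length.
\end{enumerate}
\end{rem}

The next lemma reformulates a special case of Takahashi's theorem.

\begin{lem}\label{thick}
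If $M\in\cm_0(R)$ is nonfree and $\syz M\in\ext M$, then $\ext M=\cm_0(R)$.
\end{lem}

\begin{proof}
The sequence $0\to\syz M\to R^{\mu(M)}\to M\to0$ gives $R\in\ext M$.
By the horseshoe lemma, the modules $L\in\ext M$ with $\syz L\in\ext M$ form an extension-closed subcategory, and it contains $M$.
So $\ext M$ is closed under syzygies, and is therefore resolving.
By \cite[Main Theorem (1)]{T}, a resolving subcategory contained in $\cm(R)$ is determined by the set of primes at which some of its modules are nonfree.
For both $\ext M$ and $\cm_0(R)$, this set consists of the maximal ideal alone.
\end{proof}

We can pass between our two ambient categories as follows.

\begin{lem}\label{stable}
The poset of extension-closed subcategories of $\dso(R)$ is isomorphic to $\{\X\in\E_0(R)\mid R\in\X\}$.
\end{lem}

\begin{proof}
The natural functor $\lcm(R)\to\ds(R)$ is a triangle equivalence \cite[Theorem 4.4.1]{B}, and $\cm_0(R)$ is the preimage of $\dso(R)$ in $\cm(R)$.
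Two modules are isomorphic in $\lcm(R)$ exactly when they agree up to free summands.
Up to isomorphism, the exact triangles of $\lcm(R)$ are those induced by short exact sequences.
Hence taking preimages gives the required isomorphism.
\end{proof}

Finally, we recall the normal forms due to Buchweitz, Greuel, Kn\"orrer and Schreyer.

\begin{rem}\label{forms}
Let $R$ be as in Theorem \ref{main}, and put $d=\dim R$.
If $d=0$, then $R\cong k[\![x]\!]/(x^{n+1})$ with $n\ge1$.
If $d\ge1$, then $R\cong k[\![x,y,z_2,\dots,z_d]\!]/(g+z_2^2+\cdots+z_d^2)$, where $g$ is one of the following polynomials \cite[Theorems 9.8 and 14.16]{LW}.
$$
\begin{array}{llll}
\a_n:\ x^2+y^{n+1}\ (n\ge1),&\d_n:\ y(x^2+y^{n-2})\ (n\ge4),&\a_\infty:\ x^2,&\d_\infty:\ yx^2,\\
\e_6:\ x^3+y^4,&\e_7:\ x(x^2+y^3),&\e_8:\ x^3+y^5.
\end{array}
$$
\end{rem}

\section{On the hypersurfaces of dimension one}

In this section $S=k[\![x,y]\!]$, and both $k$ and $f$ are arbitrary until Theorem \ref{dim1}.
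The main step is the following proposition.

\begin{prop}\label{key}
Let $M\in\cm_0(R)$ be nonfree with $\ext M\ne\cm_0(R)$.
Then there is a factorization $f=gh$ into nonunits such that $\Ext_R^1(M,S/(h))=0$.
\end{prop}

\begin{proof}
Choose an element $t$ of the form $x+y^a$ with $a\ge1$ that does not divide $f$, and denote reduction modulo $t$ by a bar.
Then $t$ is $R$-regular and $\overline R\cong k[y]/(y^b)$ for some $b\ge1$.
By Remark \ref{std}(3), there is $c\ge1$ such that multiplication by $t^c$ on $M$ factors through a free module.
In particular, $t^c$ annihilates the functor $\Ext_R^1(M,-)$.

{\em Step 1: a module without self-extensions.}
Put $E_0=M$.
Given $E_j$, choose generators $\xi_1,\dots,\xi_n$ of $\Ext_R^1(M,E_j)$, and let $0\to E_j\to E_{j+1}\to M^n\to0$ be the extension with these components.
Each $\xi_i$ lies in the image of the connecting map, so the map $\Ext_R^1(M,E_j)\to\Ext_R^1(M,E_{j+1})$ is zero.
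Put $N=\bigcup_jE_j$.
Then $t$ is $N$-regular, and
$$
\Ext_R^1(M,N)=\varinjlim\Ext_R^1(M,E_j)=0.
$$
Hence any extension of $N$ by $N$ has a section over $E_0$.
A section over $E_j$ extends to $E_{j+1}$, because the obstruction lies in $\Ext_R^1(E_{j+1}/E_j,N)=0$.
Thus $\Ext_R^1(N,N)=0$.
Applying $\Hom_R(N,-)$ to $0\to N\xrightarrow{t}N\to\overline N\to0$, we see that every endomorphism of $\overline N$ lifts to $N$.

{\em Step 2: the $\overline R$-module $\overline N$ is not free.}
Suppose that it is.
Choose a free $R$-module $F$ and a map $\pi:F\to N$ that induces an isomorphism $\overline F\to\overline N$.
Since $t$ is regular on $F$ and $N$, the map $\pi$ also induces an isomorphism $F/t^cF\to N/t^cN$.
As $R$ is Gorenstein, $\Ext_R^1(M,F)=0$, so every map $M\to F/t^cF$ lifts to $F$.
The inclusion $M\to N$ therefore has the form $\pi v+t^cw$ with $v:M\to F$ and $w:M\to N$.
Hence it factors through a free module of finite rank, and so does the inclusion $M\to E_j$ for large $j$.

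The first map of the exact triangle $M\to E_j\to E_j/M\to\syz^{-1}M$ in $\lcm(R)$ is then zero.
So $\syz^{-1}M\cong\syz M$ is a summand of $E_j/M$ in $\lcm(R)$, and also in $\cm(R)$ because $\syz M$ has no nonzero free summand.
Since $E_j/M\in\ext M$, Lemma \ref{thick} gives $\ext M=\cm_0(R)$, a contradiction.

{\em Step 3: lifting a cyclic summand.}
Every module over $k[y]/(y^b)$ is a direct sum of cyclic modules.
By Step 2, some idempotent endomorphism of $\overline N$ has as its image a nonfree cyclic $\overline R$-module $C$.
By Step 1 it lifts to $N$, and the lift extends to an endomorphism $u$ of the $t$-adic completion $\widehat N$.
The element $t$ is $\widehat N$-regular, and $\widehat N/t^n\widehat N=N/t^nN$ for all $n$.
Hence the ring $\End_R(\widehat N)$ is $t$-adically complete, and $u^2-u\in t\End_R(\widehat N)$.
So $u$ is congruent modulo $t$ to an idempotent, which is obtained by iterating $u\mapsto3u^2-2u^3$.

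The image of this idempotent is a direct summand $P$ of $\widehat N$ with $\overline P\cong C$.
Since $P$ is $t$-adically complete and $\overline P$ is cyclic, $P$ is cyclic.
Since $t$ is $P$-regular, $P$ is maximal Cohen--Macaulay, and so $P\cong S/(h)$ for some factorization $f=gh$.
Neither $g$ nor $h$ is a unit, because $C$ is neither $\overline R$ nor $0$.

Finally, $\Ext_R^1(M,N)=0$ shows that every map from $M$ to $\widehat N/t^c\widehat N=N/t^cN$ lifts to $N$, and hence to $\widehat N$.
So $t^c$ acts injectively on $\Ext_R^1(M,\widehat N)$.
It also acts as zero.
Therefore $\Ext_R^1(M,\widehat N)=0$, and in particular $\Ext_R^1(M,P)=0$.
\end{proof}

Such a vanishing leaves only two possibilities for an indecomposable module.

\begin{lem}\label{split}
Let $h$ divide $f$, and let $M\in\cm(R)$ be indecomposable with minimal matrix $\varphi$.
If $\Ext_R^1(M,S/(h))=0$, then $hM=0$ or $h\mid\varphi$.
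\end{lem}

\begin{proof}
Put $F=S^{\mu(M)}$, $K=\varphi^\tr F$ and $L=K+hF$, where $\tr$ denotes the transpose.
By Remark \ref{std}(2), the hypothesis says that $F/hF\xrightarrow{\varphi^\tr}F/hF\xrightarrow{\psi^\tr}F/hF$ is exact.
So $F/L$ embeds in $F/hF$, and $L$ is $S$-free by the Auslander--Buchsbaum formula.
The sum map $K\oplus hF\to L$ therefore splits.
Thus $\mathrm{id}_L=\alpha+\beta$ with $\alpha(L)\subseteq K$ and $\beta(L)\subseteq hF$.

Define $\eta:F\to F$ by $\eta(v)=h^{-1}\beta(hv)$.
It agrees with $\beta=1-\alpha$ on $L$, so $\eta(K)\subseteq K\cap hF$.
The module $F/K=\cok\varphi^\tr$ is indecomposable because $M$ is.
Hence $\eta$ or $1-\eta$ induces an automorphism of $F/K$.

If $\eta$ does, then $\eta$ is an automorphism of $F$ by minimality and Nakayama's lemma, and $K=\eta(K)\subseteq hF$.
This means that $h\mid\varphi$.
If $1-\eta$ does, then $h$ annihilates $F/K$, because $h(1-\eta)(v)=\alpha(hv)\in K$ for all $v\in F$.
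This means that $h\varphi^{-1}$ has entries in $S$, that is, $hM=0$.
\end{proof}

We now introduce the subcategories from which all others are assembled.

\begin{dfn}
Up to a unit, write $f=f_1\cdots f_r$, where each $f_i$ is a positive power of a prime element $p_i$ and the $p_i$ are pairwise nonassociate.
Put $\Lambda=\{1,\dots,r\}$.
For $I\subseteq\Lambda$, put $f_I=\prod_{i\in I}f_i$ and $R_I=S/(f_I)$; thus $R_\emptyset=0$ and $R_\Lambda=R$.
For $M\in\cm_0(R)$, let $\rk_iM$ be the rank of the free $R_{(p_i)}$-module $M_{(p_i)}$.
For $I\subseteq J\subseteq\Lambda$, set
$$
\C(I,J)=\{M\in\cm_0(R)\mid\text{$\rk_iM=\mu(M)$ for all $i\in I$, and $\rk_iM=0$ for all $i\notin J$}\}.
$$
A subset $H\subseteq\Lambda$ is a {\em cut} of a subcategory $\X$ if every indecomposable module in $\X$ lies in $\C(\emptyset,H)$ or in $\C(H,\Lambda)$.
The {\em trivial} cuts $\emptyset$ and $\Lambda$ are cuts of every subcategory.
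\end{dfn}

\begin{rem}\label{smith}
Let $\varphi$ be an $n\times n$ matrix of $M\in\cm_0(R)$.
Over the discrete valuation ring $S_{(p_i)}$, it is equivalent to a diagonal matrix with $\rk_iM$ entries $f_i$ and all other diagonal entries $1$.
Hence the conditions $\rk_iM=n$, $p_i\mid\varphi$ and $f_i\mid\varphi$ are equivalent.
It follows that $M\in\C(I,J)$ if and only if $f_I$ divides the minimal matrix of $M$ and $f_JM=0$.
In particular, $\C(H,H)=\add R_H$.
For $H\ne\emptyset$, we have $R_H\in\C(I,J)$ if and only if $I\subseteq H\subseteq J$.
\end{rem}

\begin{lem}\label{orth}
\begin{enumerate}[\rm(1)]
\item
Each $\C(I,J)$ is extension-closed.
\item
If $L\in\C(\emptyset,H)$ and $M\in\C(H,\Lambda)$, then $\Ext_R^1(L,M)=\Ext_R^1(M,L)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On short exact sequences $\rk_i$ is additive and $\mu$ is subadditive.
Moreover, $\mu$ is additive on direct sums and $\rk_i\le\mu$.
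The assertion follows.

(2) Let $L^\dagger$ and $M^\dagger$ be the cokernels of the transposed minimal matrices of $L$ and $M$.
The element $f_H$ annihilates $L$ and $L^\dagger$, and it divides the minimal matrix of $M$.
Hence
$$
\Ext_S^1(L,M)\cong L^\dagger\otimes_SM\cong(L^\dagger)^{\mu(M)},\qquad
\Ext_S^1(M,L)\cong M^\dagger\otimes_SL\cong L^{\mu(M)}.
$$
These modules have no nonzero submodule of finite length.
The corresponding modules $\Ext_R^1$ have finite length and embed in them, since an extension of $R$-modules that splits over $S$ splits over $R$.
\end{proof}

A subcategory without cuts is either very small or as large as possible.

\begin{prop}\label{nocut}
Let $I\subsetneq J\subseteq\Lambda$, and let $\X\subseteq\C(I,J)$ be extension-closed.
If $\X$ has no cut $H$ with $I\subsetneq H\subsetneq J$, then $\X\subseteq\add\{R_I,R_J\}$ or $\X=\C(I,J)$.
\end{prop}

\begin{proof}
First let $(I,J)=(\emptyset,\Lambda)$, and suppose that both conclusions fail.
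Since $\Lambda$ is finite, $\X$ contains a nonfree module $M$ such that $\add M$ has only trivial cuts.
Take $h$ as in Proposition \ref{key}, and put
$$
H=\{i\mid\text{$f_i$ divides $h$}\}\ne\Lambda,\qquad H'=\{i\mid\text{$p_i$ divides $h$}\}\ne\emptyset.
$$
By Lemma \ref{split} and Remark \ref{smith}, every indecomposable summand of $M$ lies in $\C(\emptyset,H)$ or in $\C(H',\Lambda)$.
As $H\subseteq H'$, both $H$ and $H'$ are cuts of $\add M$.
So $H=\emptyset$ and $H'=\Lambda$.
Then $M\in\C(\Lambda,\Lambda)=\add R$, a contradiction.

In general, put $R'=R_{J\setminus I}$.
For $L\in\cm_0(R')$ with minimal matrix $\varphi$, put $L^+=\cok(f_I\varphi)$.
This operation preserves direct sums, $\mu$, and $\rk_i$ for $i\in J\setminus I$, and it sends $R'$ to $R_J$.
By Remarks \ref{std}(1) and \ref{smith},
\begin{equation}\label{plus}
\C(I,J)=\{L^+\oplus R_I^{\,s}\mid L\in\cm_0(R'),\ s\ge0\}.
\end{equation}
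Given an exact sequence $0\to L_1\to L\to L_2\to0$ in $\cm_0(R')$, multiply the associated block triangular matrix by $f_I$.
This gives an exact sequence
\begin{equation}\label{seq}
0\to L_1^+\to L^+\oplus R_I^{\,s}\to L_2^+\to0,\qquad s=\mu(L_1)+\mu(L_2)-\mu(L).
\end{equation}
Hence $\X'=\{L\in\cm_0(R')\mid L^+\in\X\}$ is extension-closed.

Every indecomposable module in $\X$ is $R_I$ or is $L^+$ for an indecomposable $L\in\X'$.
So if $H\subseteq J\setminus I$ is a cut of $\X'$, then $I\cup H$ is a cut of $\X$.
Thus $\X'$ has only trivial cuts.
If $\X'\subseteq\add R'$, then $\X\subseteq\add\{R_I,R_J\}$.
Otherwise $\X'$ contains a nonfree module $L$, and $\X'=\cm_0(R')$ by the first case.
Applying \eqref{seq} to $0\to\syz L\to(R')^{\mu(L)}\to L\to0$, for which $s>0$, we get $R_I\in\X$.
Now \eqref{plus} gives $\X=\C(I,J)$.
\end{proof}

We can now classify the extension-closed subcategories over an arbitrary plane curve singularity.

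\begin{thm}\label{curve}
The extension-closed subcategories of $\cm_0(R)$ are precisely the subcategories
$$
\add\bigl(\C(I_1,J_1)\cup\cdots\cup\C(I_m,J_m)\bigr)\quad\text{with}\quad I_1\subseteq J_1\subseteq I_2\subseteq J_2\subseteq\cdots\subseteq I_m\subseteq J_m\subseteq\Lambda.
$$
\end{thm}

\begin{proof}
Let $L_j,M_j\in\C(I_j,J_j)$.
By Lemma \ref{orth}(2), every extension of $\bigoplus_jM_j$ by $\bigoplus_jL_j$ is a direct sum of extensions of $M_j$ by $L_j$.
So the displayed subcategories are extension-closed by Lemma \ref{orth}(1).

Conversely, let $\X$ be extension-closed.
Choose a maximal chain $\emptyset=H_0\subsetneq\cdots\subsetneq H_n=\Lambda$ of cuts of $\X$, and put $\X_j=\X\cap\C(H_{j-1},H_j)$.
An indecomposable $M\in\X$ lies in $\X_j$, where $j\ge1$ is least with $M\in\C(\emptyset,H_j)$.
Hence $\X=\add(\X_1\cup\cdots\cup\X_n)$.
A cut of $\X_j$ strictly between $H_{j-1}$ and $H_j$ would be a cut of $\X$, so there is none.
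By Proposition \ref{nocut}, either $\X_j=\C(H_{j-1},H_j)$, or $\X_j$ is the additive closure of some of the two subcategories $\C(H_{j-1},H_{j-1})$ and $\C(H_j,H_j)$.
Thus $\X$ has the stated form.
\end{proof}

\begin{rem}\label{domain}
If $r=1$, then Theorem \ref{curve} gives $\E_0(R)=\{0,\add R,\cm_0(R)\}$.
This covers all one-dimensional hypersurface domains $k[\![x,y]\!]/(f)$, so \cite[Question 4.4]{IT} has an affirmative answer in dimension one.
\end{rem}

It remains to read off the diagrams.
We abbreviate subsets of $\Lambda$ by writing, for example, $12$ for $\{1,2\}$.
Vertices are listed row by row from the top, and from left to right within each row.

\begin{thm}\label{dim1}
Let $R$ be as in Theorem \ref{main} with $\dim R=1$.
Among the graphs in Theorem \ref{main}(2), the Hasse diagram of $\E_0(R)$ is
\begin{enumerate}[\rm(a)]
\item
the first, for $\a_n$ with $n$ even, $\a_\infty$, $\e_6$ and $\e_8$;
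\item
the fourth, for $\d_n$ with $n$ odd, $\d_\infty$ and $\e_7$;
\item
the third, for $\a_n$ with $n$ odd;
\item
the fifth, for $\d_n$ with $n$ even.
\end{enumerate}
\end{thm}

\begin{proof}
Factor the polynomials in Remark \ref{forms}.
In case (a) we have $r=1$, and Remark \ref{domain} applies.
For the other cases, note the following consequence of \eqref{plus}: when $J\setminus I=\{i\}$, the equality $\C(I,J)=\add\{R_I,R_J\}$ holds if and only if $R_i$ is regular.

In case (b) we have $r=2$, with $R_1$ regular and $R_2$ singular.
Put $\U=\C(\emptyset,2)\supsetneq\add R_2$ and $\V=\C(1,12)\supsetneq\add\{R_1,R\}$, and note that $\U\cap\V=0$.
Theorem \ref{curve} gives the ten subcategories
$$
\cm_0(R);\quad\V,\ \add(\U\cup\{R\});\quad\add\{R_1,R\},\ \add\{R_2,R\},\ \U;\quad\add R_1,\ \add R,\ \add R_2;\quad0.
$$
They form the fourth graph.

In cases (c) and (d), all the $R_i$ are regular.
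We claim that $\C(I,J)$ is the extension closure $\X$ of the modules $R_H$ with $I\subseteq H\subseteq J$.
We already know this when $|J\setminus I|\le1$.
Otherwise $\X\not\subseteq\add\{R_I,R_J\}$.
Moreover, no $H$ with $I\subsetneq H\subsetneq J$ is a cut of $\X$, because for $j\in J\setminus H$ the module $R_{I\cup\{j\}}$ lies in neither $\C(\emptyset,H)$ nor $\C(H,\Lambda)$.
So the claim follows from Proposition \ref{nocut}.

By Theorem \ref{curve}, the map $\X\mapsto\{H\ne\emptyset\mid R_H\in\X\}$ now identifies $\E_0(R)$ with the poset of the families
$$
\{H\ne\emptyset\mid I_j\subseteq H\subseteq J_j\text{ for some }j\},\qquad I_1\subseteq J_1\subseteq\cdots\subseteq I_m\subseteq J_m\subseteq\Lambda.
$$
In case (c) we have $r=2$, and the families are
$$
\{1,2,12\};\quad\{1,12\},\ \{2,12\};\quad\{1\},\ \{12\},\ \{2\};\quad\emptyset.
$$
They form the third graph.
In case (d) we have $r=3$.
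The families are the $26$ chains of nonempty subsets of $\Lambda$, the nine families $\{i,j,ij\}$, $\{i,j,ij,\Lambda\}$ and $\{i,ij,il,\Lambda\}$ with $\{i,j,l\}=\Lambda$, and the family of all nonempty subsets.
Between this last family and the empty one lie the four rows
$$
\begin{array}{l}
\{1,12,13,\Lambda\},\ \{1,2,12,\Lambda\},\ \{1,3,13,\Lambda\},\ \{3,13,23,\Lambda\},\ \{2,12,23,\Lambda\},\ \{2,3,23,\Lambda\};\\[2pt]
\{1,12,\Lambda\},\ \{1,13,\Lambda\},\ \{1,2,12\},\ \{1,3,13\},\ \{2,12,\Lambda\},\ \{3,13,\Lambda\},\ \{3,23,\Lambda\},\ \{2,23,\Lambda\},\ \{2,3,23\};\\[2pt]
\{1,\Lambda\},\ \{12,\Lambda\},\ \{13,\Lambda\},\ \{1,12\},\ \{1,13\},\ \{2,12\},\ \{3,13\},\ \{2,\Lambda\},\ \{3,\Lambda\},\ \{23,\Lambda\},\ \{3,23\},\ \{2,23\};\\[2pt]
\{1\},\ \{12\},\ \{13\},\ \{\Lambda\},\ \{2\},\ \{3\},\ \{23\}.
\end{array}
$$
In this order they form the fifth graph.
\end{proof}

\section{On the hypersurfaces of dimension zero or two}

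In these dimensions every Auslander--Reiten sequence is a self-extension, so only the connected components of the Auslander--Reiten quiver matter.

\begin{thm}\label{dim2}
Let $R$ be as in Theorem \ref{main} with $d=\dim R\in\{0,2\}$.
The Hasse diagram of $\E_0(R)$ is the second graph in Theorem \ref{main}(2) if $R$ is the $\a_\infty$ surface, and the first graph otherwise.
\end{thm}

\begin{proof}
Let $M\in\cm_0(R)$ be indecomposable and nonfree.
There is an Auslander--Reiten sequence ending in $M$, and its first term is $\syz^{2-d}M\cong M$; see \cite[(3.4) and (3.11)]{Y}.
Let $\Gamma$ be the stable Auslander--Reiten quiver of $\cm_0(R)$.
Every neighbour of $M$ in $\Gamma$ is a summand of the middle term of that sequence, and so lies in $\ext M$.
Hence the nonfree indecomposable modules in any $\X\in\E_0(R)$ form a union of connected components of $\Gamma$.

In finite type, the underlying graph of $\Gamma$ is a Dynkin diagram; see \cite[(10.15)]{Y} for $d=2$, while for $k[\![x]\!]/(x^{n+1})$ it is $\a_n$.
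It is one ray for the $\d_\infty$ surface and two disjoint rays for the $\a_\infty$ surface; see \cite[Section 6]{S} or \cite[Theorem 1.2]{AIT}.
If $\Gamma$ is connected, then $\syz M\in\ext M$, so $\ext M=\cm_0(R)$ by Lemma \ref{thick}.
This gives the first graph.

Now let $R=k[\![x,y,z]\!]/(xy)$ be the $\a_\infty$ surface.
The ideals $A=(x,z)$ and $B=(y,z)$ are indecomposable modules in $\cm_0(R)$.
The subcategory
$$
\Y=\{M\in\cm_0(R)\mid\Ext_R^1(R/(x),M)=0\}
$$
is extension-closed and contains $R$, and $\Ext_R^1(R/(x),M)=(0:_My)/xM$.
Since $x$ is regular on $R/B$, we have $0:_By=xR\cap B=xB$, so $B\in\Y$.
Since $x\in(0:_Ay)\setminus xA$, we have $A\notin\Y$.
Exchanging $x$ and $y$ gives $\Y'\in\E_0(R)$ that contains $R$ and $A$ but not $B$.
So $A$ and $B$ lie in different components of $\Gamma$.

The exact sequence
$$
0\to A\xrightarrow{\binom1z}R\oplus(x,z^2)\xrightarrow{(z,\,-1)}A\to0
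$$
shows that $R\in\ext A$, and likewise $R\in\ext B$.
Thus any $\X\in\E_0(R)$ with a nonfree module is the additive closure of $R$ together with one or both components of $\Gamma$.
Therefore $\E_0(R)=\{0,\add R,\Y,\Y',\cm_0(R)\}$, which is the second graph.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (2) is the combination of Theorems \ref{dim1} and \ref{dim2}.

For (1), write $R$ in the normal form of Remark \ref{forms}.
Kn\"orrer's periodicity theorem \cite[Theorem (12.10)]{Y} says that adding the squares of two new variables to the equation leaves $\lcm(R)$ unchanged up to $k$-linear triangle equivalence.
By Remark \ref{std}(3), this equivalence preserves the objects coming from $\cm_0(R)$, so it leaves $\dso(R)$ unchanged as well.
We may therefore assume that $\dim R\le2$.

By Lemma \ref{stable}, the required diagram is the part of the diagram of $\E_0(R)$ formed by the subcategories that contain $R$.
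We read it off from the lists in the proofs of Theorems \ref{dim1} and \ref{dim2}.
The first graph of (2) gives the first graph of (1).
The second and third graphs of (2) give the second graph of (1), and the fourth gives the third.
In the fifth graph of (2), the twenty families containing $\Lambda$, taken in the order listed, give the fourth graph of (1).
\end{proof}

\end{document}
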